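\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ts}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\title[Sharp bounds for the number of product vectors]
{The maximal number of product vectors in a pair of qubit-qunit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given subspaces $D,E$ of $\CC^2\ts\CC^{k+l}$ of codimensions $k\ge l\ge1$, we
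count the product vectors in $D$ whose partial conjugates lie in $E$. We show
that the largest finite count is exactly $k^2+l^2$ if $k\le3l$ and $k\ne3l-1$,
and exactly $(4l+1)k-5l$ if $k\ge5l$ is a multiple of $l$. The first result
confirms an expectation of Na in this range. The second shows that the recent
bound of Lundberg, Rosen and Zhang for zeros of polyanalytic polynomials is
attained for every $l$.
\end{abstract}

\maketitle

\section{Introduction}

A state $\rho$ of a bipartite quantum system is \emph{separable} if it is a
convex combination of projections onto product vectors, and \emph{entangled}
otherwise. One way to tell the two apart is the range criterion \cite{Hor}. If
$\ket{x,y}$ occurs in a decomposition of $\rho$, then it lies in the range of
$\rho$, and its partial conjugate $\ket{\bar x,y}$ lies in the range of the
partial transpose $\rho^\Gamma$. One is thus led to count the product vectors
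with
\begin{equation}\label{eq:star}
\ket{x,y}\in D,\qquad \ket{\bar x,y}\in E
\end{equation}
for two given subspaces $D$ and $E$.

We consider subspaces of $\CC^2\ts\CC^n$ with $\dim D^\perp=k$ and
$\dim E^\perp=l$. There are infinitely many solutions when $k+l<n$, and
generically none when $k+l>n$ \cite{KCKL,KKL,Na}. For $k+l=n$, let $N(k,l)$ be
the largest finite number of solutions that occurs. This is symmetric in $k$
and $l$, so we take $k\ge l\ge1$.

Na \cite{Na} proved that a generic pair has at most $k^2+l^2$ solutions. He
expected this bound to be sharp, on the evidence of examples of Ha and Kye
\cite{Kye,HK1,HK2} for $(k,l)=(1,1),(2,1),(3,1)$. He also asked whether it holds
whenever the number is finite and $k+l\ge n$.

The solutions correspond to the zeros of a \emph{polyanalytic polynomial}
$P(z,\bar z)$ of bidegree $(k,l)$, and such zeros have been studied
independently. For $l=1$ and $k\ge2$, Khavinson and Neumann \cite{KN} proved the
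bound $5k-5$, which Rhie's gravitational lenses attain \cite{Rhie}. Khavinson,
Lundberg and Perry \cite{KLP} posed the problem for general bidegree. The best
known upper bound is due to Lundberg, Rosen and Zhang \cite{LRZ}, who used the
Kronheimer--Mrowka theorem to show that, for $k>l$, a finite zero set has at
most
\begin{equation}\label{eq:min}
\min\{\,k^2+l^2,\ (4l+1)k-5l\,\}
\end{equation}
points. In particular, Na's bound is not sharp for $k\ge4l$. For fixed $l$ and
sufficiently large $k$, they give examples with at least $(4l+1)(k-l)$ zeros,
which is $4l(l-1)$ less than their bound.

Near the diagonal there are related extremal examples. These include
Wilmshurst's harmonic polynomials \cite{Wil} and the lemniscates of Orevkov and
Pakovich \cite{OP}, which give $2l^2$ zeros for $k=l$. Finashin and Shustin
\cite{FS} constructed non-real plane curves of degree $d$ with $d^2$ real points
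and an imaginary point of multiplicity of order $d^{1/3}$.

In this paper, we show that both terms of \eqref{eq:min} are exact values for
large families of $(k,l)$:
\begin{align*}
N(k,l)&=k^2+l^2 &&\text{if } l\le k\le 3l \text{ and } k\ne 3l-1
&&\text{(Theorem \ref{main1})},\\
N(k,l)&=(4l+1)k-5l &&\text{if } k\ge 5l \text{ and } l \text{ divides } k
&&\text{(Theorem \ref{main2})}.
\end{align*}
The same numbers are the maxima for polyanalytic polynomials with finitely many
zeros. As far as we know, the second term was not known to be attained for any
$k>l\ge2$. We also answer Na's question affirmatively. As an application, we
obtain separable states on $\CC^2\ts\CC^n$, for $n$ divisible by $4$, whose only
decomposition into pure product states has $5n^2/8$ terms.

Both theorems come from one construction, in the spirit of Viro's patchworking
\cite{Viro}. We take a polynomial $F$ of bidegree $(r,1)$ and deform its $j$-th
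power so that each of up to $4r$ chosen zeros of $F$ splits into $j^2$ zeros.
The local model is the Chebyshev polynomial of the deltoid \cite{Koo,HW}. The
deformation needs an auxiliary polynomial which nearly satisfies a tangency
condition at every chosen zero, and there are too few parameters to impose these
conditions one by one. We overcome this by letting the zeros of $F$ almost
collide, so that a whole cluster imposes only one condition.

Section 2 collects the tools we use. Section 3 relates product vectors to
polynomials and gives the construction. Sections 4 and 5 treat the cases
$k\le3l$ and $k\ge5l$.

\subsection*{Notations and Conventions}
Product vectors are nonzero and are counted up to scalars. The partial transpose
acts on the first factor. We denote by $V_{k,l}$ the space of polynomials in
$\CC[z,w]$ of degree at most $k$ in $z$ and at most $l$ in $w$. For such a
polynomial $P$, we put $P^*(z,w)=\overline{P(\bar w,\bar z)}$ and abbreviate
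$P(\xi,\bar\xi)$ to $P(\xi)$. A \emph{zero} of $P$ is a point $\xi\in\CC$ with
$P(\xi)=0$. We write $\omega=e^{2\pi i/3}$.

\section{Preliminaries}

\subsection{Polyanalytic Polynomials}
A zero $\xi$ of $P$ is \emph{nondegenerate} if the real Jacobian
$|P_z|^2-|P_w|^2$ does not vanish there. Equivalently, $dP$ and $dP^*$ are
linearly independent at $(\xi,\bar\xi)\in\CC^2$, that is, the curves $P=0$ and
$P^*=0$ have intersection multiplicity one at this point. Nondegenerate zeros
persist under $C^1$-small perturbations, which we use freely. For $k,l\ge0$, let
$\nu(k,l)$ be the supremum of the number of nondegenerate zeros of an element of
$V_{k,l}$.

We quote two results. The first is needed only for upper bounds in Example
\ref{small} and Section 5. The second goes back to Kummert.

\begin{theo}[{\cite[Theorem 1.1]{LRZ}}]\label{lrz}
Let $\deg_zP=k>\deg_wP=l\ge1$. If $P$ has finitely many zeros, then it has at
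most $(4l+1)k-5l$.
\end{theo}

\begin{theo}[{\cite[Theorem 2.1]{GKVW}}]\label{detrep}
Let $P$ be nonconstant, with $\deg_zP=k$, $\deg_wP=l$ and $P(0,0)=1$. Then
$P=\det\bigl(I-\diag(zI_k,wI_l)K\bigr)$ for some complex square matrix $K$ of
size $k+l$.
\end{theo}

\subsection{Power Sums}
For $j\ge1$, let $\tau_j(s_1,s_2,s_3)$ be the polynomial which expresses
$t_1^j+t_2^j+t_3^j$ in the elementary symmetric functions of $t_1,t_2,t_3$. It
satisfies
\begin{equation}\label{eq:hom}
\tau_j(\mu s_1,\mu^2s_2,\mu^3s_3)=\mu^j\tau_j(s_1,s_2,s_3),
\end{equation}
and $\tau_j=s_1^j-js_1^{j-2}s_2+\cdots$ for $j\ge2$. The function
$T_j(\zeta)=\tau_j(\zeta,\bar\zeta,1)$ is the Chebyshev polynomial of the
deltoid \cite{Koo,HW}. The following facts are standard, but we include the
proof.

\begin{lemm}\label{deltoid}
Let $j\ge1$.
\begin{enumerate}
\item There is $\eta_j>0$ such that $\tau_j(\zeta,\bar\zeta+\beta\zeta,1)$ has
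at least $j^2$ nondegenerate zeros whenever $|\beta|<\eta_j$.
\item For $c\ne0$, the polynomial $\tau_j(\zeta,c,0)$ has $j$ simple roots.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By persistence, we may take $\beta=0$. On the torus
$\{t\in\CC^3:|t_1|=|t_2|=|t_3|=1,\ t_1t_2t_3=1\}$, put
$\sigma(t)=t_1+t_2+t_3$. The elementary symmetric functions of $t$ are
$\sigma,\bar\sigma,1$. Hence $\sigma(t)$ determines $t$ up to permutation, and
\[
T_j(\sigma(t))=\sigma(t^j),\qquad\text{where } t^j=(t_1^j,t_2^j,t_3^j).
\]
The image of $d\sigma$ is spanned over $\RR$ by $i(t_1-t_3)$ and $i(t_2-t_3)$.
Three distinct points of a circle are not collinear, so $\sigma$ is a local
diffeomorphism wherever the coordinates are distinct.

The set $\sigma^{-1}(0)$ consists of the six permutations of
$(1,\omega,\omega^2)$. It has $6j^2$ preimages under the covering
$t\mapsto t^j$, all with distinct coordinates. Their images under $\sigma$ are
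$j^2$ zeros of $T_j$, which are nondegenerate by the chain rule.

(2) We have $\tau_j(t+c/t,c,0)=t^j+(c/t)^j$. So the roots are
$2\sqrt c\,\cos\frac{(2p-1)\pi}{2j}$ for $1\le p\le j$.
\end{proof}

\section{General codimensions}

Choose $k$ linear equations for $D$ and $l$ for $E$. Then \eqref{eq:star} takes
the form
\begin{equation}\label{eq:system}
L(x,\bar x)\,y=0,
\end{equation}
where $L(x,x')$ is a $(k+l)\times n$ matrix whose first $k$ rows are linear in
$x$ and whose last $l$ rows are linear in $x'$.

We first answer the question in \cite[Section 5]{Na}. For a single polynomial,
the corresponding bound is in \cite{KLP,LRZ}.

\begin{prop}\label{upper}
Suppose that $k+l\ge n$ and that \eqref{eq:star} has finitely many solutions.
Then their number is at most $k^2+l^2$. If $k+l=n$ and $k>l\ge1$, it is also at
most $(4l+1)k-5l$.
\end{prop}

\begin{proof}
Let $\Sigma\subset\PP^1\times\PP^1$ be the fixed set of the involution
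$(x,x')\mapsto(\bar x',\bar x)$. Let $W\subset\Sigma$ be the set where $L$ has
rank less than $n$. By finiteness, $W$ is finite and the kernel of $L$ is a line
at each of its points. So the number of solutions is $|W|$.

Some $n\times n$ minor $P$ of $L$ is a nonzero form. Its bidegree $(k',l')$
satisfies $k'\le k$, $l'\le l$ and $k'+l'=n$. Let $C$ be an irreducible
component of $P=0$, of bidegree $(a,b)$, and let $C^*$ be its image under the
involution. We claim that
\begin{equation}\label{eq:comp}
|C\cap W|\le ak'+bl'.
\end{equation}
If $C\ne C^*$, then $C\cap W\subset C\cap C^*$, which has at most $a^2+b^2$
points. This gives \eqref{eq:comp}.

If $C=C^*$, then $a=b$ and the right side of \eqref{eq:comp} is $an$. A smooth
point of $C$ on $\Sigma$ lies on an arc of $C\cap\Sigma$. So if $C\cap\Sigma$ is
finite, it consists of singular points, of which there are at most
$(a-1)^2\le an$. If $C\cap\Sigma$ is infinite, then some other minor does not
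vanish identically on $C$, because $W$ is finite. That minor has at most $an$
zeros on $C$.

Summing \eqref{eq:comp} over the components gives
$|W|\le k'^2+l'^2\le k^2+l^2$.

Now let $k+l=n$. Choose coordinates on $\CC^2$ in which $x=(1,0)$ does not give
a point of $W$. Then $\det L((z,1),(w,1))$ contains the monomial $z^kw^l$ and
has $|W|$ zeros, so Theorem \ref{lrz} applies.
\end{proof}

In the other direction, every polynomial gives a pair of subspaces.

\begin{prop}\label{lower}
We have $N(k,l)\ge\nu(k,l)$ for $k,l\ge1$.
\end{prop}

\begin{proof}
Let $P\in V_{k,l}$ have $m$ nondegenerate zeros. Perturb $P$ so that the
coefficient of $z^kw^l$ is nonzero. Then subtract a small regular value of
$\xi\mapsto P(\xi)$, different from $P(0)$. Now $P$ has at least $m$ zeros, all
of its zeros are nondegenerate, and $P(0)\ne0$. Since $|P(\xi)|\to\infty$ as
$\xi\to\infty$, there are finitely many zeros.

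Normalize $P(0)=1$ and take $K$ from Theorem \ref{detrep}. The $n=k+l$ linear
functionals
\[
x\ts y\longmapsto x_2y_p-x_1(Ky)_p\qquad(1\le p\le n)
\]
on $\CC^2\ts\CC^n$ are independent. Let $D$ be the common kernel of the first
$k$, and $E$ that of the last $l$. For $x=(z,1)$, the system \eqref{eq:system}
is $M(z,\bar z)y=0$, where
\begin{equation}\label{eq:M}
M(z,w)=I-\diag(zI_k,wI_l)K,\qquad \det M=P.
\end{equation}
At each zero we have $dP\ne0$, so the kernel of $M$ is a line. For $x=(1,0)$,
the determinant of the system is the coefficient of $z^kw^l$, so there is no
solution. Hence the solutions of \eqref{eq:star} are in bijection with the zeros
of $P$.
\end{proof}

The number of solutions is constant near a pair constructed in this way, since
all zeros are nondegenerate and none is at infinity. So the maxima found below
are attained on nonempty open sets of pairs, and in particular by generic pairs
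in the sense of \cite{Na}.

It remains to construct polynomials with many zeros. Our first tool is a version
of Harnack's classical method of adding a real curve and perturbing.

\begin{lemm}\label{harnack}
We have $\nu(k+1,l+1)\ge\nu(k,l)+2(k+l+1)$ for $k,l\ge0$.
\end{lemm}

\begin{proof}
Let $P\in V_{k,l}$ and put $p(z)=P(z,1/z)$. Every Laurent polynomial with
exponents in $[-l,k]$ arises in this way. After a small perturbation of $P$, we
may therefore assume that $p$ contains $z^{-l}$ and $z^k$, and that it has no
root in $\CC\setminus\{0\}$ in common with $\overline{p(1/\bar z)}$. In
particular, $P$ has no zero on the unit circle.

Consider the real-linear map $g\mapsto\im(g\bar p)|_{|z|=1}$. Its source is the
space of Laurent polynomials with exponents in $[-l-1,k+1]$, of real dimension
$2(k+l)+6$. Its target is the space of real trigonometric polynomials of degree
at most $k+l+1$, of dimension $2(k+l)+3$.

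If $g$ is in the kernel, then $g/p$ is real on the circle, so its poles are
symmetric under $z\mapsto1/\bar z$. By the choice of $p$, they can only be at
$0$ and $\infty$, where they are at most simple. The kernel thus has dimension
at most $3$, and the map is onto. So there is $G\in V_{k+1,l+1}$ with
$\im(G\bar P)=\sin((k+l+1)\theta)$ at $z=e^{i\theta}$.

For small $\eps>0$, the polynomial $(zw-1)P+\eps G$ has a nondegenerate zero
near each nondegenerate zero of $P$. Near the circle, its zeros are the
solutions of
\[
|z|^2-1+\eps\re(G/P)=0,\qquad \im(G/P)=0.
\]
At $\eps=0$ this system has $2(k+l+1)$ nondegenerate solutions, and they
persist.
\end{proof}

We turn to the main construction. Call $F=wA(z)-B(z)\in V_{r,1}$
\emph{admissible} if $A$ and $B$ are coprime and $\deg A=r$. Then $F$ is
irreducible, and $A(\xi)\ne0$ at each zero $\xi$ of $F$.

\begin{lemm}\label{interp}
If $F$ is admissible and $j\ge1$, then $G\mapsto A^jG(z,B/A)$ maps $V_{jr,j}$
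onto the space of polynomials in $z$ of degree at most $2jr$. In particular, the
values of $G\in V_{jr,j}$ can be prescribed at any $2jr+1$ or fewer zeros of
$F$.
\end{lemm}

\begin{proof}
The kernel is $F\cdot V_{(j-1)r,j-1}$. So the image has dimension
$(jr+1)(j+1)-((j-1)r+1)j=2jr+1$.
\end{proof}

For a nondegenerate zero $\xi$ of $F$ and a polynomial $Q$, define $a_\xi(Q)$
and $b_\xi(Q)$ by
\[
dQ=a_\xi(Q)\,dF^*+b_\xi(Q)\,dF\qquad\text{at }(\xi,\bar\xi).
\]

\begin{prop}\label{power}
Let $F\in V_{r,1}$ be admissible and let $j\ge1$. Let $X$ and $Y$ be finite sets
of nondegenerate zeros of $F$, with $|X|\le4r$. Suppose that $Q\in V_{2r,2}$
vanishes on $X$, vanishes nowhere on $Y$, and satisfies
\begin{equation}\label{eq:tangent}
|b_\xi(Q)|<\eta_j\,|a_\xi(Q)|\qquad\text{for all }\xi\in X.
\end{equation}
Then $\nu(jr,j)\ge j^2|X|+j|Y|$.
\end{prop}

\begin{proof}
Write $a_\xi=a_\xi(Q)$ and $b_\xi=b_\xi(Q)$. By Lemma \ref{interp}, there is
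$R\in V_{3r,3}$ with $R(\xi)=a_\xi|a_\xi|^2$ for all $\xi\in X$. For $\eps>0$,
put
\begin{equation}\label{eq:Peps}
P_\eps=\tau_j(F/\eps,\ Q/\eps,\ R).
\end{equation}
By \eqref{eq:hom}, $P_\eps\in V_{jr,j}$. Near each point of $X\cup Y$, we use
$u=F(z,\bar z)$ as a real-analytic coordinate. All limits below are taken as
$\eps\to0$, in $C^1$ on compact sets of the $\zeta$-plane.

Let $\xi\in X$, so that $Q=a_\xi\bar u+b_\xi u+O(|u|^2)$. Choose $\mu$ with
$\mu^3=a_\xi|a_\xi|^2$. Then $|\mu|=|a_\xi|\neq0$ and $a_\xi\bar\mu=\mu^2$.
Substituting $u=\eps\mu\zeta$, we get
\[
\mu^{-j}P_\eps=\tau_j\Bigl(\zeta,\frac{Q}{\eps\mu^2},\frac{R}{\mu^3}\Bigr)
\longrightarrow
\tau_j\Bigl(\zeta,\ \bar\zeta+\frac{b_\xi}{\mu}\zeta,\ 1\Bigr).
\]
By Lemma \ref{deltoid}(1), $P_\eps$ has at least $j^2$ nondegenerate zeros
tending to $\xi$.

Let $\xi\in Y$. Substituting $u=\eps^{1/2}\zeta$, we get
\[
\eps^{j/2}P_\eps=\tau_j(\zeta,Q,\eps^{3/2}R)\longrightarrow
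\tau_j(\zeta,Q(\xi),0).
\]
By Lemma \ref{deltoid}(2), $P_\eps$ has at least $j$ nondegenerate zeros tending
to $\xi$.
\end{proof}

\section{The cases $k\le 3l$}

We apply Proposition \ref{power} to
\[
F=w(z^3+2)-cz^2,\qquad c>3.
\]
Up to a constant factor, this is the polynomial of the $2\ts4$ example of Ha and
Kye \cite{HK2}, as computed in \cite[Section 4]{Na}. We take it close to the
value $c=3$, at which three pairs of its zeros collide.

\begin{lemm}\label{cubic}
We have $\nu(3j,j)\ge10j^2$ for $j\ge1$, and $\nu(3j,j+1)\ge9j^2+(j+1)^2$ for
$j\ge2$.
\end{lemm}

\begin{proof}
The polynomial $F$ is admissible with $r=3$, and
$F(\omega z,\bar\omega w)=\bar\omega F(z,w)$. The cubic $s^3-cs+2$ has three
distinct real roots, which tend to $1,1,-2$ as $c\to3$. So $F$ vanishes on the
set $X$ consisting of $0$ and the nine points $\omega^ps$, where $s$ is one of
these roots and $p=0,1,2$.

At $0$ we have $F_z=0$ and $F_w=2$. At a root $s$ we have $F_z=cs-6$ and
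$F_w=cs$. These have equal moduli only if $cs=3$, which forces $s=1$ and $c=3$.
So all ten zeros are nondegenerate.

Since $F^*=z(w^3+2)-cw^2$, expansion gives
\[
Q_0:=(z^3+2)F^*-zw^2F=2z(z^3+2)-2cw^2\in V_{4,2}.
\]
Put $Q=Q_0-(z^2-2w)F\in V_{6,2}$. Both $Q_0$ and $Q$ vanish on $X$. From
$Q=(z^3+2)F^*-(zw^2+z^2-2w)F$ we read off
\[
a_\xi(Q)=s^3+2,\qquad b_\xi(Q)=-\omega^{-p}s(s-1)(s+2)
\qquad\text{at }\xi=\omega^ps.
\]
These formulas also hold at $\xi=0$, with $s=0$. As $c\to3$, each $b_\xi(Q)$
tends to $0$, while $a_\xi(Q)$ tends to $2$, $3$ or $-6$. Hence
\eqref{eq:tangent} holds for $c$ close enough to $3$, and Proposition
\ref{power} gives the first inequality.

For the second, let $j\ge2$, keep this $c$, and let $P_\eps$ be as in
\eqref{eq:Peps}. Put $\alpha=j/(j+1)$ and
\[
H(u,q)=\tau_{j+1}(u,\alpha q,8\alpha^3)-u\,\tau_j(u,q,8),\qquad
P'_\eps=2wP_\eps+\eps H(F/\eps,\,Q_0/\eps).
\]
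Each monomial $u^mq^p$ of $H$ has $m+2p\le j+1$. The monomials $u^{j+1}$ and
$u^{j-1}q$ cancel, the latter by the choice of $\alpha$. So either $m+2p\le j$,
or $m+2p=j+1$ and $p\ge2$. In both cases $3m+4p\le3j$. Since
$F^mQ_0^p\in V_{3m+4p,\,m+2p}$, we conclude that $P'_\eps\in V_{3j,j+1}$.

Let $\xi$ be a nonzero point of $X$, and rescale as in the proof of Proposition
\ref{power}. Then $F/\eps$ and $Q_0/\eps$ stay bounded in $C^1$ on compact sets.
So $P'_\eps$ converges to $2\bar\xi$ times the limit of $P_\eps$, and it has at
least $j^2$ nondegenerate zeros tending to $\xi$.

At the origin, put $F(z,\bar z)=\eps\zeta$. Then $2w/\eps\to\zeta$, both
$Q/\eps$ and $Q_0/\eps$ tend to $2\bar\zeta$, and $R\to8$. Therefore
\[
\eps^{-1}P'_\eps\longrightarrow
\zeta\,\tau_j(\zeta,2\bar\zeta,8)+H(\zeta,2\bar\zeta)
=\tau_{j+1}(\zeta,2\alpha\bar\zeta,8\alpha^3)
=(2\alpha)^{j+1}T_{j+1}\Bigl(\frac{\zeta}{2\alpha}\Bigr).
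\]
This gives $(j+1)^2$ further nondegenerate zeros.
\end{proof}

We can now prove our first main result.

\begin{theo}\label{main1}
If $1\le l\le k\le3l$ and $k\ne3l-1$, then $N(k,l)=\nu(k,l)=k^2+l^2$.
\end{theo}

\begin{proof}
Call $(k,l)$ \emph{maximal} if $\nu(k,l)\ge k^2+l^2$. By Propositions
\ref{upper} and \ref{lower}, it suffices to show that the given pair is maximal.
Since
\[
(k+1)^2+(l+1)^2=k^2+l^2+2(k+l+1),
\]
Lemma \ref{harnack} shows that adding $(1,1)$ preserves maximality. The pairs
$(0,0)$ and $(1,0)$ are maximal, so the cases $k-l\le1$ follow.

If $k-l=2j$ with $j\ge1$, then $j\le l$, and we start from $(3j,j)$. If
$k-l=2j-1$ with $j\ge2$, then $j+1\le l$ because $k\le3l-2$, and we start from
$(3j,j+1)$. Both starting pairs are maximal by Lemma \ref{cubic}.
\end{proof}

\begin{exam}\label{small}
The proof also covers the excluded pair $(2,1)$. For the next excluded pair
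$(5,2)$, consider
\[
P=\tau_5(z,w,1)-\eps z^4w^2+\gamma\eps^2z^5w^2,\qquad
\tau_5(z,w,1)=z^5-5z^3w+5zw^2+5z^2-5w,
\]
where $\gamma\ne0$ is small and fixed. For small $\eps$, it has $25$
nondegenerate zeros near those of $T_5$. Substituting $z=1/(\eps\zeta)$, we find
that $P/(\eps^2z^5w^2)$ tends to $\bar\zeta^2-\zeta+\gamma$. This limit has four
nonzero nondegenerate zeros, near $0,1,\omega,\omega^2$. Hence $N(5,2)=29$.

Lemma \ref{family} below and Proposition \ref{upper} recover the known value
$N(k,1)=5k-5$ for $k\ge4$. This determines $N(k,l)$ for all $n=k+l\le8$. The
values for $k=n-1,n-2,\dots,\lceil n/2\rceil$ are as follows.
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
N&2&5&10,\,8&15,\,13&20,\,20,\,18&25,\,29,\,25&30,\,40,\,34,\,32
\end{array}
\]
\end{exam}

The \emph{length} of a separable state is the least number of pure product
states in a decomposition. Ha and Kye \cite{HK2} found $2\ts4$ states of length
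ten. The following extends their result. Its proof uses the biorthogonality
relation of two-parameter eigenvalue problems \cite{Atk}.

\begin{coro}\label{length}
If $n$ is divisible by $4$, there is a separable state on $\CC^2\ts\CC^n$ of
length $5n^2/8$ whose decomposition into pure product states is unique.
\end{coro}

\begin{proof}
Let $n=4l$. Theorem \ref{main1} and the proof of Proposition \ref{lower} give a
pair $(D,E)$ with $k=3l$ and exactly $10l^2=5n^2/8$ solutions $\ket{x_p,y_p}$.
They correspond to nondegenerate zeros $\xi_p$ of $P=\det M$.

Write \eqref{eq:M} as $M=I+zM_1+wM_2$, and let the row vector $v_p$ span the
left kernel of $M(\xi_p,\bar\xi_p)$. Subtracting the equations
$v_qM(\xi_p,\bar\xi_p)y_p=0$ and $v_qM(\xi_q,\bar\xi_q)y_p=0$, we get
\[
(\xi_p-\xi_q)\,v_qM_1y_p+\overline{(\xi_p-\xi_q)}\,v_qM_2y_p=0.
\]
So the Hermitian form $h_q(y)=|v_qM_1y|^2-|v_qM_2y|^2$ vanishes at $y_p$ for
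$p\ne q$. The adjugate of $M(\xi_q,\bar\xi_q)$ is a nonzero multiple of
$y_qv_q$. By Jacobi's formula, $h_q(y_q)$ is therefore a nonzero multiple of
$|P_z|^2-|P_w|^2$ at $\xi_q$, which is not zero. Thus the operators
$\ket{y_p}\bra{y_p}$ are linearly independent, and hence so are the product
states $\ket{x_p,y_p}\bra{x_p,y_p}$.

Let $\rho$ be the average of these product states. The range of $\rho$ lies in
$D$, and that of $\rho^\Gamma$ lies in $E$. So any decomposition of $\rho$ uses
only the $\ket{x_p,y_p}$, and linear independence determines the weights.
\end{proof}

\section{The cases $k\ge 5l$}

We need a polynomial of bidegree $(r,1)$ with $5r-5$ zeros, most of which form a
few tight clusters. We obtain it by modifying Rhie's configuration \cite{Rhie},
in which the zeros lie near three concentric circles.

\begin{lemm}\label{family}
Let $r=d+1\ge4$. There is a continuous family of admissible polynomials
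$F_t\in V_{r,1}$, $0\le t<t_0$, with the following properties.
\begin{enumerate}
\item For $t>0$, the polynomial $F_t$ has $5d$ nondegenerate zeros which depend
continuously on $t$.
\item As $t\to0$, these zeros converge to $d+4$ distinct zeros of $F_0$. Two of
the limit points attract $2d-1$ zeros each, and the others attract one each.
\item At each limit point $c$, the intersection multiplicity of $F_0=0$ and
$F_0^*=0$ at $(c,\bar c)$ equals the number of zeros attracted to $c$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\mathcal M$ be the real affine space of monic polynomials $f$ of degree $d$
with $\re f(0)=0$. It has dimension $2d-1$. The map
$f\mapsto\im f(e^{i\theta})-\sin d\theta$ identifies it with the space of real
trigonometric polynomials of degree at most $d-1$. Hence there is
$f^0\in\mathcal M$ with
\begin{equation}\label{eq:f0}
\im f^0(e^{i\theta})=\sin\theta\,(2\cos\theta-2)^{d-1}.
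\end{equation}
This function has a zero of order $2d-1$ at $0$ and a simple zero at $\pi$.

For $f\in\mathcal M$ near $f^0$ and small $\delta>0$, put
$\tilde f(z)=z^df(1/z)$ and
\[
F=(zw-\delta^2)\,\psi+(1-\delta^2zw)\,\phi,\qquad
\phi=\delta^df(z/\delta),\quad \psi=\tilde f(\delta z).
\]
Then $F\in V_{r,1}$, and direct substitution shows that
\begin{equation}\label{eq:inv}
z^{d+1}w\,F(1/z,1/w)=F(z,w).
\end{equation}

\emph{Admissibility.} We have $F=wA-B$ with $A=z(\psi-\delta^2\phi)$ and
$B=\delta^2\psi-\phi$. The number $\delta^2-\delta^df(0)$ is nonzero. It equals
$B(0)$, and its negative is the coefficient of $z^r$ in $A$. A nonzero common
root of $A$ and $B$ would be a common root of $\phi$ and $\psi$. For small
$\delta$ there is none, since the roots of $\phi$ lie inside the unit circle and
those of $\psi$ lie outside it.

\emph{Middle zeros.} As $\delta\to0$, $F$ tends to $zw+z^d$. This polynomial
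vanishes at the $d$ roots of $z^d=-1$, where its Jacobian is $(d-1)^2-1\ne0$. So
$F$ has $d$ nondegenerate zeros near these points.

\emph{Inner zeros.} Put $z=\delta\zeta$ with $\zeta=\varrho e^{i\theta}$ and
$\varrho$ near $1$. Dividing $F(z,\bar z)$ by the nonvanishing function
$\delta^2(1-\delta^4\varrho^2)\tilde f(\delta^2\zeta)$, we obtain
$U+i\delta^{d-2}J$, where
\[
U=\frac{\varrho^2-1}{1-\delta^4\varrho^2}
+\delta^{d-2}\re\frac{f(\zeta)}{\tilde f(\delta^2\zeta)},\qquad
J=\im\frac{f(\zeta)}{\tilde f(\delta^2\zeta)}.
\]
These functions are real-analytic in all variables, also at $\delta=0$, where
$U=\varrho^2-1$. So the equation $U=0$ has a real-analytic solution
$\varrho=\varrho(\theta;f,\delta)$ near $1$. Substituting it into $J$ gives a
real-analytic function $h(\theta;f,\delta)$ with
$h(\theta;f,0)=\im f(e^{i\theta})$.

For $\delta>0$, the formulas $z=\delta\varrho e^{i\theta}$ and
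$w=\delta\varrho e^{-i\theta}$ extend $(\varrho,\theta)$ to local holomorphic
coordinates on $\CC^2$. In these coordinates we have the equalities of local
ideals
\[
(F,F^*)=(U,J)=\bigl(\varrho-\varrho(\theta;f,\delta),\ h(\theta;f,\delta)\bigr).
\]
Hence a real zero of $h$ of order $m$ gives a zero of $F$ with intersection
multiplicity $m$.

Consider the $2d-1$ divided differences of $h$ in the variable $\theta$,
\[
h[0],\quad h[0,t],\quad\dots,\quad h[0,t,\dots,(2d-2)t].
\]
They are real-analytic in $(f,\delta,t)$, and at $t=0$ they are the first $2d-1$
Taylor coefficients of $h$ at $\theta=0$. By \eqref{eq:f0}, they vanish at
$(f^0,0,0)$. Their differential with respect to $f$ is invertible there, because
a nonzero trigonometric polynomial of degree at most $d-1$ cannot vanish to
order $2d-1$. The implicit function theorem gives $f=f(\delta,t)$ at which they
all vanish.

Fix a small $\delta>0$, and let $F_t$ correspond to $f(\delta,t)$. The
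derivative of $h$ of order $2d-1$ does not vanish near $\theta=0$. So for $t=0$,
the function $h$ vanishes at $0$ to order exactly $2d-1$. For small $t>0$, it
vanishes at $0,t,\dots,(2d-2)t$, and these zeros are simple by Rolle's theorem.
For all small $t\ge0$, it also has a simple zero near $\pi$. We thus get $2d$
zeros of $F_t$ of modulus about $\delta$, with two limit points and the required
multiplicities.

\emph{Outer zeros.} By \eqref{eq:inv}, the reciprocals of the inner zeros are
zeros with the same intersection multiplicities. They give the remaining $2d$
zeros and two limit points.
\end{proof}

The next lemma shows that a cluster imposes only one tangency condition.

\begin{lemm}\label{tangent}
Let $r\ge4$ and $\eta>0$. There are an admissible $F\in V_{r,1}$, a set
$X\sqcup Y$ of $5r-5$ nondegenerate zeros of $F$ with $|X|=\min\{4r,5r-5\}$, and
a polynomial $Q\in V_{2r,2}$ such that $Q$ vanishes on $X$, vanishes nowhere on
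$Y$, and satisfies $|b_\xi(Q)|<\eta|a_\xi(Q)|$ for all $\xi\in X$.
\end{lemm}

\begin{proof}
Take the family $F_t=wA_t-B_t$ constructed in Lemma \ref{family}. Let $X_t$
consist of the $4d$ inner and outer zeros together with $\min\{4,d\}$ of the
middle zeros, chosen continuously in $t$. Let $Y_t$ consist of the other middle
zeros. Then $X_t$ has the required size, and it has at most eight limit points
as $t\to0$.

The polynomial $q_t=\prod_{\xi\in X_t}(z-\xi)$ has degree at most $4r$ and
extends continuously to $t=0$. The surjection in Lemma \ref{interp} depends
continuously on $t$, so it has a continuous right inverse. We obtain
$G_t\in V_{2r,2}$, continuous for $t\ge0$, with
\[
A_t^2\,G_t(z,B_t/A_t)=q_t.
\]
For $t>0$, it vanishes on $X_t$ and nowhere on $Y_t$.

Let $c$ be a limit point which attracts $m$ points of $X_t$. Since
$A_0(c)\ne0$, the function $p_t(z)=F_t^*(z,B_t/A_t)$ is holomorphic on a fixed
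disc around $c$ for small $t$. By Lemma \ref{family}(3), $p_0$ vanishes at $c$
to order exactly $m$. Shrink the disc. By Hurwitz's theorem, the only zeros of
$p_t$ in it for small $t>0$ are the $m$ simple zeros belonging to $X_t$. Thus
\[
\alpha_t=\frac{q_t}{A_t^2\,p_t}
\]
is holomorphic in the disc, and $\alpha_0(c)\ne0$. Moreover
$\alpha_t\to\alpha_0$ uniformly on a circle around $c$, and hence inside it by
the maximum principle.

On the curve $F_t=0$ we have $G_t=\alpha_tF_t^*$ near $(c,\bar c)$.
Differentiating along the curve at one of the $m$ points $\xi$ gives
$a_\xi(G_t)=\alpha_t(\xi)$. Comparing derivatives in $w$ then gives
\[
b_\xi(G_t)=\frac{\partial_wG_t(\xi)-\alpha_t(\xi)\,\partial_wF_t^*(\xi)}
{A_t(\xi)}.
\]
So, as $t\to0$, all $m$ numbers $a_\xi(G_t)$ tend to $\alpha_0(c)\ne0$, and all
$m$ numbers $b_\xi(G_t)$ tend to one finite limit $\beta_c$.

Since $8\le2r+1$, Lemma \ref{interp} applied to $F_0$ gives $S\in V_{r,1}$ with
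$S(c)=\beta_c$ at every limit point $c$ of $X_t$. Put $Q_t=G_t-SF_t$. It has the
same values as $G_t$ on $X_t\cup Y_t$, and for $\xi\in X_t$,
\[
a_\xi(Q_t)=a_\xi(G_t),\qquad b_\xi(Q_t)=b_\xi(G_t)-S(\xi)\longrightarrow0.
\]
It suffices to take $F=F_t$ and $Q=Q_t$ for a sufficiently small $t>0$.
\end{proof}

Our second main result follows.

\begin{theo}\label{main2}
If $l\ge1$ divides $k$ and $k\ge5l$, then $N(k,l)=\nu(k,l)=(4l+1)k-5l$.
\end{theo}

\begin{proof}
Write $k=rl$ with $r\ge5$. Lemma \ref{tangent} with $\eta=\eta_l$ gives $F$, $Q$,
$X$ and $Y$, with $|X|=4r$ and $|Y|=r-5$. Proposition \ref{power} with $j=l$
yields
\[
\nu(k,l)\ge4rl^2+(r-5)l=(4l+1)k-5l.
\]
Propositions \ref{lower} and \ref{upper} give
$\nu(k,l)\le N(k,l)\le(4l+1)k-5l$.
\end{proof}

\begin{coro}\label{rest}
Let $k\ge5l$, and let $e$ be the remainder of $k$ on division by $l$. Then
$N(k,l)\ge(4l+1)k-5l-4le$. Also, $15l^2\le N(4l,l)\le16l^2-l$.
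\end{coro}

\begin{proof}
Take an extremal polynomial in $V_{k-e,l}$ and multiply it by $e$ factors
$z-c_p$, where the $c_p$ are distinct and are not among its zeros. This adds $e$
nondegenerate zeros and proves the first bound. For the second, apply Lemma
\ref{tangent} and Proposition \ref{power} with $r=4$ and $|X|=15$, and then
Propositions \ref{lower} and \ref{upper}.
\end{proof}

Since $e\le l-1$, the first bound is never smaller than the bound
$(4l+1)(k-l)$ of \cite{LRZ}. It also holds for all $k\ge5l$, and not only for
$k$ sufficiently large.

\section{Conclusions and Discussions}

We have found the exact maximal number of product vectors with \eqref{eq:star}
in two ranges. In the first it is Na's bound $k^2+l^2$, and in the second it is
the bound of Lundberg, Rosen and Zhang. Along each ray $k=rl$ with $r\ge5$ an
integer, the true leading term is therefore $4rl^2$, whereas the lower bound
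$(4l+1)(k-l)$ has leading term $4(r-1)l^2$.

We have not determined $N(k,l)$ in the following cases:
\begin{itemize}
\item $k=3l-1$ with $l\ge3$;
\item $3l<k<5l$ with $l\ge2$;
\item $k>5l$ with $k$ not divisible by $l$.
\end{itemize}
The two terms of \eqref{eq:min} cross in the second range, near
$k=(2+\sqrt3)l$. We have also not treated $\CC^m\ts\CC^n$ with $m,n\ge3$.

\begin{ques}
Is $N(k,l)=\min\{k^2+l^2,\,(4l+1)k-5l\}$ for all $k>l\ge1$? The first case left
open is $(k,l)=(7,2)$, where both terms equal $53$.
\end{ques}

\end{document}
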